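\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\DeclareMathOperator*{\E}{E}
\DeclareMathOperator{\ter}{ter}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Random resolution does not have feasible disjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give formulas $F$ and $G$ on disjoint variables such that $F\wedge G$ has a random resolution refutation of size $n^{O(\log n)}$, while $F$ and $G$ each require size $2^{\Omega(n)}$. So random resolution, as originally defined, does not have the feasible disjunction property. The stronger version for which Papamakarios recently proved the property refutes every unsatisfiable CNF in linear size and with error $0$. Neither version has feasible interpolation unless $\mathsf{P}=\mathsf{NP}$.
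\end{abstract}

\maketitle

\section{Introduction}

Let $F$ and $G$ range over CNF formulas on disjoint sets of variables. A proof system $P$ has the \emph{feasible disjunction} property if
\begin{quote}
\medskip
a $P$ refutation of $F\wedge G$ of size $s$ guarantees that one of $F$, $G$ has a $P$ refutation of size $s^{O(1)}$,
\medskip
\end{quote}
and it has the \emph{feasible interpolation} property if
\begin{quote}
\medskip
some polynomial-time algorithm, on input a $P$ refutation of $F\wedge G$, names one of the two formulas that is unsatisfiable.
\medskip
\end{quote}
Resolution and cutting planes have both properties \cite{Kra97,Pud97}, and Pudl\'ak \cite{Pud03} asked whether the first can hold without the second. Feasible disjunction is known to fail for $k$-DNF resolution with $k\geq2$ \cite{Gar24} and for systems that correspond to intersections of TFNP classes \cite{HKT24,LPR24}. Its version with many formulas fails for strong systems under hardness assumptions \cite{Kra26}.

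Random resolution \cite{BKT14,PT19} allows a refutation to use random auxiliary clauses, provided that each fixed assignment satisfies all of them with good probability. The probability that it does not is the \emph{static error}. Papamakarios \cite{Pap26} introduced a more lenient measure, the \emph{dynamic error}, which counts a false auxiliary clause only if the assignment leads to it. He proved that if $F\wedge G$ has a refutation of size $s$ and dynamic error $\varepsilon$, then $F$ or $G$ has one of size $s$ and dynamic error at most $(1+\varepsilon)/2$. This does not cover the original system. He also left open whether random resolution has feasible interpolation, whether there are exponential lower bounds for dynamic error, and whether the two error measures give equivalent systems.

We settle feasible disjunction for the original system and answer these three questions. For dynamic error, the theorem of \cite{Pap26} holds with error $0$ and size linear in the formula, because every unsatisfiable CNF has such a refutation (Theorem~\ref{thm:dynamic}). Under either measure, feasible interpolation is equivalent to $\mathsf{P}=\mathsf{NP}$ (Theorem~\ref{thm:interpolation}). Our main result, Theorem~\ref{thm:main}, is that feasible disjunction fails unconditionally for static error. We construct $F$ and $G$ such that $F\wedge G$ has a refutation of size $s=n^{O(\log n)}$ and static error at most $n^{-\log n}$, whereas $F$ and $G$ each need size
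\[
2^{\Omega(n)}=\exp\big(2^{\Omega(\sqrt{\log s})}\big)
\]
even for static error $1/2$. In particular, allowing quasi-polynomial overhead does not restore the property.

The formulas describe a game between Alice and Bob. The formula $F$ says that Alice can force the play to end in a short list of terminal positions, and $G$ says the same of Bob. Resolution plays the two strategies against each other and finds that the lists meet. After a random symmetry of the game is applied to one of them, two short lists are almost always disjoint, and this refutes $F\wedge G$. The difficulty is to make each claim hard to refute alone. We use a game that iterates a selection protocol of Buhrman et al.\ \cite{Buh07} in a finite plane. The Park--Pham theorem \cite{PP24} replaces the auxiliary clauses by a family of small total weight, and a potential function lets either player stay away from that family.

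\section{Random resolution and its two error measures}

A \emph{resolution refutation} $\Pi$ of a CNF is a sequence of clauses, the last one empty, in which every line is a clause of the CNF or follows from earlier lines by resolution or weakening. As in \cite{Pap26}, the same clause may occur on several lines. The \emph{size} of $\Pi$ is its number of lines. A total assignment $\alpha$ determines a path that starts at the last line and always moves to a premise falsified by $\alpha$. We write $\tau_\Pi(\alpha)$ for the initial clause at which this path ends. Logarithms are to base $2$.

\begin{defi}[\cite{BKT14,PT19,Pap26}]
A \emph{random resolution refutation} of $F$ is a distribution on pairs $(B,\Pi)$, where $B$ is a CNF in the variables of $F$ and $\Pi$ is a resolution refutation of $F\wedge B$. Its \emph{size} is the largest size of a $\Pi$ in the support. Its \emph{static error} is $\max_\alpha\Pr[\alpha\text{ falsifies }B]$ and its \emph{dynamic error} is $\max_\alpha\Pr[\tau_\Pi(\alpha)\in B]$.
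\end{defi}

We may assume that every clause of $B$ is used in $\Pi$ and that none is a clause of $F$. The dynamic error never exceeds the static error. All constant static errors in $(0,1)$ give polynomially equivalent systems, by the following fact.

\begin{prop}[{\cite[Lemma 2.3]{PT19}}]\label{prop:amplify}
If $F$ has a random resolution refutation of size $s$ and static error $\varepsilon$, then for every integer $r\geq1$ it has one of size $s^{O(r)}$ and static error at most $\varepsilon^r$.
\end{prop}

For dynamic error, repetition is much cheaper, since a path that reaches an auxiliary clause can start again.

\begin{lem}\label{lem:restart}
Let $\Pi$ refute $F\wedge B$ and let $\Pi'$ refute $F\wedge B'$. There is a refutation $\Pi''$ of $F\wedge B'$, of size $|\Pi|+|\Pi'|$, such that $\tau_{\Pi''}(\alpha)\in F$ whenever $\tau_\Pi(\alpha)\in F$ or $\tau_{\Pi'}(\alpha)\in F$.
\end{lem}
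\begin{proof}
Write $\Pi'$ and then $\Pi$. Obtain each initial line of $\Pi$ that belongs to $B$ by weakening from the last line of $\Pi'$. The path of $\alpha$ follows its path in $\Pi$ and, if that ends in $B$, continues with its path in $\Pi'$.
\end{proof}

Thus $r$ independent repetitions turn size $s$ and dynamic error $\varepsilon$ into size $rs$ and dynamic error at most $\varepsilon^r$. We can also remove the error altogether.

\begin{thm}\label{thm:dynamic}
Every unsatisfiable CNF $F$ has a random resolution refutation of dynamic error $0$ and size at most $\sum_{C\in F}(2|C|+2)$.
\end{thm}
\begin{proof}
We may assume that no clause of $F$ is empty or tautological. Let $B$ consist of the empty clause. For $C\in F$, let $\Pi_C$ start from $B$, derive the negation of each literal of $C$ by weakening, and resolve these unit clauses with $C$. It has $2|C|+2$ lines, and the path of $\alpha$ in it ends at $C$ if $\alpha$ falsifies $C$. Combine all the $\Pi_C$ by Lemma~\ref{lem:restart}. Every $\alpha$ falsifies some $C$, so every path ends in $F$.
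\end{proof}

Hence there are no superlinear lower bounds for dynamic error, and the exponential lower bounds of \cite{PT19} separate the two measures. For static error, feasible disjunction does hold when the error is very small. This follows by combining the minimax theorem with the way Kraj\'i\v{c}ek \cite{Kra17} splits auxiliary clauses. We include it for comparison with the main theorem.

\begin{prop}\label{prop:small}
If $F\wedge G$ has a random resolution refutation of size $s$ and static error $\varepsilon$, then $F$ or $G$ has one of size at most $s$ and static error at most $s\sqrt\varepsilon$.
\end{prop}
\begin{proof}
Suppose not. By the minimax theorem, there is a distribution $\nu$ on assignments for $F$ such that $\nu(B\text{ is false})>s\sqrt\varepsilon$ whenever $F\wedge B$ has a resolution refutation of size at most $s$. There is such a distribution $\mu$ for $G$ as well. From the refutation of $F\wedge G$, pick a pair $(B,\Pi)$ for which $B$ is false with probability at most $\varepsilon$ under $\nu\times\mu$.

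Write each clause of $B$ as $C\vee D$, with $C$ in the variables of $F$ and $D$ in those of $G$. Then $\nu(C\text{ is false})\leq\sqrt\varepsilon$ or $\mu(D\text{ is false})\leq\sqrt\varepsilon$. In the first case put $C$ in $B_F$, and otherwise put $D$ in $B_G$. Going through $\Pi$, we derive a subclause of each line either from $F\wedge B_F$ or from $G\wedge B_G$, adding at most one line each time. Indeed, at a resolution step, either one of the two subclauses lacks the pivot and can be reused, or both lie on the side of the pivot and can be resolved. So one side is refuted in at most $s$ lines. Since $|B|\leq s$, this contradicts the choice of $\nu$ or $\mu$.
\end{proof}

We close the section with interpolation. Here a random refutation is presented as a list of pairs, sampled uniformly. The use of the PCP theorem to obtain refutations of constant size is from \cite{PT19}, and the last step of the proof is Selman's self-reduction \cite{Sel79}.

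\begin{thm}\label{thm:interpolation}
Let $\varepsilon\in(0,1)$. Random resolution with static or dynamic error at most $\varepsilon$, tree-like or not, has feasible interpolation if and only if $\mathsf{P}=\mathsf{NP}$.
\end{thm}
\begin{proof}
If $\mathsf P=\mathsf{NP}$, we can test the two formulas directly. For the converse we use the PCP theorem \cite{ALMSS98}. It gives a constant $\eta>0$ and a polynomial-time map $\varphi\mapsto\varphi^*$ from CNFs to 3-CNFs such that $\varphi^*$ is satisfiable if $\varphi$ is, and otherwise every assignment falsifies at least an $\eta$ fraction of the clauses of $\varphi^*$. Fix $r$ with $(1-\eta)^r\leq\varepsilon$.

Given CNFs $\varphi_0$ and $\varphi_1$, write $\varphi_0^*$ and $\varphi_1^*$ on disjoint variables. Choose $r$ clauses of each, uniformly and independently, and let $B$ be a CNF in their variables saying that some chosen clause is false. Together with the chosen clauses, $B$ has a tree-like refutation of constant size. The list of all these pairs can be computed in polynomial time. If $\varphi_0$ or $\varphi_1$ is unsatisfiable, it is a refutation of $\varphi_0^*\wedge\varphi_1^*$ of static error at most $\varepsilon$.

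Now let $\varphi$ be satisfiable and let $\varphi_0,\varphi_1$ be its restrictions by the two values of a variable. Run the interpolation algorithm on the list, with a polynomial clock, and discard the formula it names, or $\varphi_0$ if it names neither. The remaining formula is satisfiable. This is clear if both are, and otherwise the list is a valid input. Repeating this finds a satisfying assignment of $\varphi$ in polynomial time.
\end{proof}

\section{A game in the finite plane}

A \emph{game} is a finite directed acyclic graph with a root. Its nodes without children are called \emph{terminals}, and every other node is owned by Alice or by Bob. We need a notion of strategy against an opponent who follows up to $n$ plays at once, and who may branch, abandon or restart them. It is modelled on the strategies of Atserias and Dalmau \cite{AD08}.

\begin{defi}\label{def:hard}
An \emph{$n$-strategy} for a player is a nonempty family $\cH$ of sets of nodes, closed under subsets, such that for every $H\in\cH$ with $|H|<n$:
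\begin{enumerate}
\item[(S1)] $H$ together with the root is in $\cH$;
\item[(S2)] if the opponent owns $u\in H$, then $H\cup\{v\}\in\cH$ for every child $v$ of $u$;
\item[(S3)] if the player owns $u\in H$, then $H\cup\{v\}\in\cH$ for some child $v$ of $u$.
\end{enumerate}
A random set $X$ of terminals is \emph{$n$-hard} for the player if the following holds. For every family $\cB$ of sets of at most $n$ terminals such that
\begin{equation}\label{eq:rare}
\Pr[X\text{ includes a member of }\cB]\leq1/4,
\end{equation}
the player has an $n$-strategy disjoint from $\cB$.
\end{defi}

Our aim is a game in which both players have hard sets, and the product of their sizes is far smaller than the number of terminals. Let $n=2^j$ be sufficiently large, and put
\[
b=n^{10},\qquad d=9j,\qquad m=nd,\qquad K=5m.
\]
Let $\A=\mathbb F_b^2$ be the affine plane over the field with $b$ elements. It has $b+1$ directions and $b$ lines in each direction. The game $\Gamma_n$ has $d$ rounds. In each round Bob chooses a direction, Alice chooses a line in that direction, and Bob chooses a point on that line. A single round is the planar case of the geometric protocol in \cite{Buh07}.

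Only the points are remembered from one round to the next. Formally, a \emph{word} is a sequence of at most $d$ points of $\A$. The root is the empty word, and the terminals are the $b^{2d}$ words of length $d$. A shorter word $u$ is owned by Bob and has a child $(u,\xi)$ for every direction $\xi$. The node $(u,\xi)$ is owned by Alice and has a child $(u,\ell)$ for every line $\ell$ of direction $\xi$. The node $(u,\ell)$ is owned by Bob and has the children $uv$, $v\in\ell$. We call distinct words $uv$ and $uv'$ \emph{siblings}, and write $uZ=\{uv:v\in Z\}$ for $Z\subseteq\A$.

Each player has two parameters:
\begin{equation}\label{eq:parameters}
\begin{aligned}
\text{Alice:}\quad &p=n^3/b, & k_0&=8n^{124j+9};\\
\text{Bob:}\quad &p=n^4/b^2, & k_0&=8n^{52j+9}.
\end{aligned}
\end{equation}
Fix a player. Declare each nonempty word \emph{open} independently with probability $p$. Let $X_0$ be the set of terminals for which all but at most $j$ of the nonempty prefixes are open. For both players,
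\[
\E|X_0|\leq b^{2d}\,2^d\,p^{d-j}=n^{180j+9}\,p^{8j}=k_0/8.
\]
Let $X=X_0$ if $|X_0|\leq k_0$, and $X=\emptyset$ otherwise. By Markov's inequality, $\Pr[X\neq X_0]\leq1/8$.

We shall show that $X$ is $n$-hard. Fix a family $\cB$ as in Definition~\ref{def:hard}. We use the theorem of Park and Pham \cite[Theorem 1.1]{PP24} in the following form, where $c_0$ is an absolute constant and $m\geq2$.
\begin{quote}
\medskip
Let $\mathcal Y$ be a family of subsets of a finite set, each of size at most $m$. Suppose that a random subset, containing each element independently with probability $p$, includes a member of $\mathcal Y$ with probability less than $1/2$. Then there is a family $\cU$ such that every member of $\mathcal Y$ includes a member of $\cU$, and $\sum_{U\in\cU}q^{|U|}\leq1/2$ for $q=p/(c_0\log m)$.
\medskip
\end{quote}
Since $m=9n\log n$ and $n$ is large, our parameters give
\begin{equation}\label{eq:q}
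q\geq mK/b\quad\text{for Alice},\qquad q\geq2mK^2/b^2\quad\text{for Bob}.
\end{equation}
The $j$ exceptions allowed in the definition of $X_0$ let us eliminate siblings, through the heavy path decomposition \cite{ST83}.

\begin{lem}\label{lem:cover}
There is a family $\cU$ of sets of nonempty words such that
\begin{enumerate}
\item every member of $\cU$ has at most $m$ elements and contains no two siblings;
\item for every $Y\in\cB$, the set of prefixes of the words in $Y$ includes a member of $\cU$;
\item $\sum_{U\in\cU}q^{|U|}\leq1/2$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Y\in\cB$. For every proper prefix $u$ of a word in $Y$, choose one word $uv$ that is a prefix of as many words of $Y$ as possible. Let $Y^*$ be the set of chosen words. It has at most $nd=m$ elements and no two siblings. If $uv$ is not chosen, then it is a prefix of at most half as many words of $Y$ as $u$ is. So each word of $Y$ has at most $\log n=j$ nonempty prefixes outside $Y^*$. Hence $Y\subseteq X_0$ whenever all of $Y^*$ is open.

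By \eqref{eq:rare}, the probability that some $Y^*$ is entirely open is at most $1/4+1/8<1/2$. Apply the Park--Pham theorem to $\{Y^*:Y\in\cB\}$, and keep only those members of $\cU$ that are subsets of some $Y^*$.
\end{proof}

Bob's strategy rests on the $L^2$ Kakeya maximal inequality in the finite plane (see \cite{MT04}). We include its short proof.

\begin{lem}\label{lem:kakeya}
For $f:\A\to\mathbb R$ and a uniformly random direction $\xi$,
\[
\E_\xi\ \max_{\ell\text{ of direction }\xi}\Big(\frac1b\sum_{v\in\ell}f(v)\Big)^2\leq\frac2{b^2}\sum_{v\in\A}f(v)^2.
\]
\end{lem}
\begin{proof}
Write $f=a+g$, where $a$ is constant and $\sum_vg(v)=0$. Every point lies on $b+1$ lines and every two points lie on exactly one, so
$\sum_\ell\big(\sum_{v\in\ell}g(v)\big)^2=b\sum_vg(v)^2$.
Bounding the maximum by a sum, the left side of the lemma for $g$ is at most $b^{-2}\sum_vg(v)^2$. For $f$ it is therefore at most $2a^2+2b^{-2}\sum_vg(v)^2=2b^{-2}\sum_vf(v)^2$.
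\end{proof}

We now treat the two players together. A \emph{move} is a set of words, any two of which are siblings, and a \emph{menu} is a collection of $b$ disjoint moves. Alice has a menu $\{u\ell:\ell\text{ of direction }\xi\}$ for each of her nodes $(u,\xi)$. For Bob, we first fix a direction $\xi_u$ for every word $u$ of length less than $d$. He then has a menu $\{\{uv\}:v\in\ell\}$ for every $u$ and every line $\ell$ of direction $\xi_u$. The union of the moves in a menu is its \emph{domain}. So Alice's domains are the sets $u\A$ and Bob's are the sets $u\ell$.

Define a function $\phi$ on sets $T$ of nonempty words by downward induction on $|T|$. Put $\phi(T)=1$ if $T\in\cU$, and otherwise put
\begin{equation}\label{eq:phi}
\phi(T)=\frac Kb\,\max_D\sum_{z\in D\setminus T}\phi(T\cup\{z\}),
\end{equation}
where $D$ ranges over the player's domains. Note that $\phi(T)=0$ unless $T$ is a subset of a member of $\cU$. In particular, $\phi(T)=0$ if $T$ contains two siblings.

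\begin{lem}\label{lem:potential}
We have $\phi(\emptyset)\leq3/4$ for Alice, and also for Bob if the directions $\xi_u$ are chosen suitably.
\end{lem}
\begin{proof}
Suppose that a function $\psi$ satisfies
\begin{equation}\label{eq:unroll}
\psi(T)\leq\mathbf 1[T\in\cU]+\beta\sum_{z\notin T}\psi(T\cup\{z\})
\end{equation}
for all $T$, where $0\leq m\beta\leq q$. Expanding this inequality repeatedly gives
\[
\psi(\emptyset)\leq\sum_{U\in\cU}|U|!\,\beta^{|U|}\leq\sum_{U\in\cU}q^{|U|}\leq1/2.
\]
For Alice, $\psi=\phi$ satisfies \eqref{eq:unroll} with $\beta=K/b$, and we are done by \eqref{eq:q}.

For Bob, choose the directions uniformly and independently. If $T$ contains a word of $u\A$, then $\phi(T)$ does not depend on $\xi_u$. This follows by downward induction, because the domains $u\ell$ contribute $0$ to \eqref{eq:phi}. Now fix any $T\notin\cU$. Put $f_u(v)=\phi(T\cup\{uv\})$ if $uv\notin T$, and $f_u(v)=0$ otherwise. Then $f_u$ does not depend on $\xi_u$, and
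\[
\phi(T)^2\leq K^2\sum_u\ \max_{\ell\text{ of direction }\xi_u}\Big(\frac1b\sum_{v\in\ell}f_u(v)\Big)^2.
\]
Apply Lemma~\ref{lem:kakeya} to each summand, with all directions other than $\xi_u$ fixed. This shows that $\psi(T)=\E[\phi(T)^2]$ satisfies \eqref{eq:unroll} with $\beta=2K^2/b^2$. By \eqref{eq:q}, some choice of directions has $\phi(\emptyset)\leq1/\sqrt2<3/4$.
\end{proof}

Fix such directions. The player now chooses moves so as to keep a potential small, in the manner of Erd\H{o}s and Selfridge \cite{ES73}. We bound the cost of each move separately, so that the bounds remain valid when other moves are forgotten.

\begin{lem}\label{lem:hard}
For each player of $\Gamma_n$, the random set $X$ is $n$-hard and always has at most $k_0$ elements.
\end{lem}
\begin{proof}
The size bound holds by definition. We must give an $n$-strategy disjoint from $\cB$. For a set $A$ of nonempty words and a move $S$, let
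\[
\Phi(A)=\sum_{T\subseteq A}\phi(T),\qquad
\partial(A,S)=\sum_{T\subseteq A}\ \sum_{z\in S\setminus T}\phi(T\cup\{z\}).
\]
A set on which $\phi$ is nonzero has at most one element in $S$, so $\Phi(A\cup S)\leq\Phi(A)+\partial(A,S)$. Call a sequence $S_1,\dots,S_r$ of moves \emph{safe} if $\partial(S_1\cup\dots\cup S_{i-1},S_i)\leq1/K$ for all $i$. Since $\partial(A,S)$ is monotone in $A$, every subsequence of a safe sequence is safe.

Let $A$ be the union of a safe sequence of length at most $m$. Then $\Phi(A)\leq3/4+m/K<1$, so $A$ includes no member of $\cU$. Thus \eqref{eq:phi} holds for all $T\subseteq A$. For any menu, with domain $D$, the average of $\partial(A,S)$ over its moves is
\[
\sum_{T\subseteq A}\frac1b\sum_{z\in D\setminus T}\phi(T\cup\{z\})\leq\frac{\Phi(A)}K<\frac1K.
\]
Hence some move of the menu can be appended safely.

Say that a sequence of moves \emph{supports} a node $u$, $(u,\xi)$ or $(u,\ell)$ if its union contains all nonempty prefixes of $u$, and in addition:
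\begin{itemize}
\item for Alice and a node $(u,\ell)$, the move $u\ell$ occurs in the sequence;
\item for Bob and a node $(u,\xi)$ or $(u,\ell)$, the direction in question is $\xi_u$.
\end{itemize}
Let $\cH$ consist of the sets of at most $n$ nodes that are all supported by one safe sequence. Each node needs at most $d$ of the moves, so we can always pass to a supporting subsequence of length at most $nd=m$.

Conditions (S1) and (S2) need no new move, and neither does Bob's step from $u$ to $(u,\xi_u)$. In the remaining cases of (S3), append a safe move from the menu of the node. So $\cH$ is an $n$-strategy. If some $Y\in\cB$ belonged to $\cH$, then by Lemma~\ref{lem:cover} the union of a safe sequence of length at most $m$ would include a member of $\cU$, which is impossible.
\end{proof}

\section{Failure of feasible disjunction for static error}

We next turn a game, a player, and positive integers $w$ and $k_0$ into a formula. It says that the player can force the play into a list of terminals only slightly longer than $k_0$. The encoding is redundant, so that auxiliary clauses can say nothing useful except about the list. Put
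\[
\delta=\frac1{16w^2},\qquad N=32w^3,\qquad k=2^{13}w^5k_0.
\]
First we enlarge the graph of the game in three stages.
\begin{enumerate}
\item Give each terminal $t$ new children $(t,a)$, $a\in[k]$, called \emph{sinks}, and let the player own $t$. Replace the edges leaving each node of the opponent by a binary tree whose inner nodes the opponent owns.
\item Take $w$ copies of the result. A node of the opponent keeps its children within its own copy. A node of the player gets as children all $w$ copies of each of its former children. Let $M$ be the number of nodes at this stage, and let $x_0$ be the first copy of the root.
\item Replace the edges from each node $x$ of the player to its $c$ children by a \emph{ladder} with $16w^2M^2$ \emph{steps}. The top level is $x$, numbered $0$. The bottom level consists of the $c$ children, and each level in between consists of $c$ new nodes owned by the player. The nodes on each level below the top are numbered by $\mathbb Z_c$. A step joins every node of one level to every node of the next.
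\end{enumerate}

We describe the formula in terms of finite-valued variables, called \emph{blocks}. There are blocks $L_a$ for $a\in[k]$, whose value is a terminal or $\bot$. There are also blocks $P_{x,i}$, for every node $x$ of the enlarged graph and $i\in[N]$, whose value is $\bot$ or a \emph{claim}. If the opponent owns $x$, a claim consists of a pointer to one block $P_{y,i'}$ for each child $y$ of $x$. If the player owns $x$, it is a pointer to one block $P_{y,i'}$ for one child $y$. At a sink there is a single claim, with no pointers. (Pointers to active copies are used in a similar way in \cite{AM20}.) The constraints are:
\begin{enumerate}
\item[(C1)] $P_{x_0,1}\neq\bot$;
\item[(C2)] a block that is pointed to does not have the value $\bot$;
\item[(C3)] if $x$ is a copy of the sink $(t,a)$ and $P_{x,i}\neq\bot$, then $L_a=t$.
\end{enumerate}
Each instance of these involves at most two blocks.

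Let $\kappa$ be least such that every block has at most $2^\kappa$ values. Represent each block by two strings of $\kappa$ Boolean variables. Its value is the image of their bitwise XOR under a fixed surjection. Write a constraint as a CNF with one clause for each violating assignment to all the variables of its blocks. The resulting CNF is the \emph{player's formula}. Its size, and $2^\kappa$, are polynomial in $w$, $k_0$ and the size of the game.

\begin{lem}\label{lem:upper}
Let $F$ and $G$ be Alice's and Bob's formulas for $\Gamma_n$, on disjoint variables, with lists of lengths $k$ and $k'$. Then $F\wedge G$ has a random resolution refutation of size polynomial in $|F|+|G|$ and static error at most $kk'/b^{2d}$.
\end{lem}
\begin{proof}
We use primes for Bob's blocks. Choose $d$ translations of $\A$ uniformly and independently, one for each round. Applied to points and lines, they define an automorphism $\theta$ of $\Gamma_n$ that preserves ownership and maps each terminal to a uniformly random one. Let $B$ say that there are no $a,a',t$ with $L_a=t$ and $L'_{a'}=\theta(t)$. A fixed assignment violates this for a given pair $(a,a')$ with probability at most $b^{-2d}$. This gives the error bound.

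It remains to refute $F\wedge G\wedge B$. For nodes $x$ and $x'$ of the two enlarged graphs, call $(x,x')$ \emph{done} once we have derived the constraints ``$P_{x,i}=\bot$ or $P'_{x',i'}=\bot$'' for all $i,i'$. We can make $(x,x')$ done in either of the following situations:
\begin{itemize}
\item Alice owns $x$, and $(y,x')$ is done for every child $y$ of $x$;
\item Bob owns $x$, and $(y,x')$ is done for some child $y$ of $x$.
\end{itemize}
Indeed, the negation of a clause to be derived fixes the two blocks, and the first then points to a block $P_{y,i''}$ with $(y,x')$ done. Every assignment to this third block falsifies a clause of (C2) or an already derived clause. So the clause has a derivation of size $2^{O(\kappa)}$. The same holds with the two sides exchanged.

We show, from the terminals upwards, that $(x,x')$ can be made done for all copies $x$ of a node $u$ of $\Gamma_n$ and all copies $x'$ of $\theta(u)$. For copies of sinks $(t,a)$ and $(\theta(t),a')$, the required constraints follow from (C3) and $B$ by a derivation on four blocks. Climbing both ladders then handles a terminal $u=t$. Suppose that Alice owns $u$, and let $y$ be a copy of a child $v$ of $u$. The binary tree below $x'$ has a copy of $\theta(v)$ as a leaf, so climbing this tree makes $(y,x')$ done. As this holds for all such $y$, climbing the ladder of $x$ makes $(x,x')$ done. The case in which Bob owns $u$ is symmetric.

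Finally $(x_0,x_0')$ is done, which contradicts (C1). Each pair of nodes is treated at most once, so the size is polynomial.
\end{proof}

For the lower bound we need a general inequality, which plays the role of the fixing lemma of \cite{PT19}.

\begin{lem}\label{lem:relax}
Let $\zeta=(\zeta_i)$ be finitely many independent random variables with finite ranges. Consider a family of conjunctions, each consisting of conditions $\zeta_i\in S$ on at most $r$ distinct coordinates. Let each condition have a relaxation $\zeta_i\in S^+$ with $S^+\supseteq S$. Suppose that for every $i$ and every nonempty collection of the conditions on $\zeta_i$,
\[
\Pr\Big[\zeta_i\in\bigcup S^+\setminus\bigcup S\Big]\leq\delta\Pr\Big[\zeta_i\in\bigcup S\Big].
\]
Let $E$ be the event that some conjunction holds, and $E^+$ the event that some conjunction holds after all its conditions are relaxed. Then $\Pr[E^+]\leq(1+r\delta)^r\Pr[E]$.
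\end{lem}
\begin{proof}
Let $E_g$ be the event that some conjunction has all its relaxed conditions true and at most $g$ of its original conditions false. Then $E_0=E$ and $E_r=E^+$. It suffices to show that $\Pr[E_{g+1}\setminus E_g]\leq r\delta\Pr[E_g]$.

A \emph{fibre in direction $i$} is obtained by fixing all coordinates except the $i$th. For each point of $E_{g+1}\setminus E_g$, choose a witnessing conjunction and a coordinate $i$ at which its original condition is false. Charge the point to its fibre in direction $i$. Fix such a fibre $Z$, and collect the conditions on $\zeta_i$ of the conjunctions chosen for the points charged to $Z$. The points of $Z$ with $\zeta_i\in\bigcup S$ lie in $E_g$, and the charged points have $\zeta_i\in\bigcup S^+\setminus\bigcup S$. So the probability charged to $Z$ is at most $\delta\Pr[Z\cap E_g]$.

A fibre that receives a charge is not contained in $E_g$. A point of $E_g$ lies on at most $r$ such fibres, since its witnessing conjunction involves at most $r$ coordinates. Summing over the fibres gives the claim.
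\end{proof}

In the next two lemmas, we fix a game and a player who has a $4w$-hard random set $X$ that always has at most $k_0$ elements. A \emph{position} is an assignment of values to at most $w$ blocks.

\begin{lem}\label{lem:positions}
There is a random assignment $\alpha$ to all the blocks with the following property. Let $\cT$ be a set of positions such that $\alpha$ extends a member of $\cT$ with probability at most $1/16$. Then there is a nonempty set $\cA$ of positions, closed under restriction, such that
\begin{enumerate}
\item no member of $\cA$ belongs to $\cT$ or violates a constraint;
\item every member of $\cA$ that assigns fewer than $w$ blocks can be extended, within $\cA$, to any further block.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{The random assignment.} Draw $X$, and then make the following choices independently. For each node $x$ choose a uniform \emph{location} $\lambda_x\in[N]$, except that $\lambda_{x_0}=1$. For each step $e$ of a ladder with $c$ bottom nodes choose a uniform \emph{shift} $\sigma_e\in\mathbb Z_c$. For each $a\in[k]$, let $L_a=t$ with probability $\gamma=\delta/(2k_0)$ for every $t\in X$, and $L_a=\bot$ otherwise.

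The \emph{successors} of a node of the opponent are its children. The successor of the node numbered $g$ at the top of a step $e$ is the node numbered $g+\sigma_e$ on the next level. In $\alpha$, the block $P_{x,\lambda_x}$ has the claim that points to $P_{y,\lambda_y}$ for the successors $y$ of $x$, and all other blocks $P_{x,i}$ are $\bot$.

For the analysis, also \emph{flag} each step with probability $\delta/c$ and each index $a\in[k]$ with probability $\delta\gamma$, independently. Let $\omega$ consist of the locations, shifts and flags. It is independent of $X$.

\smallskip
\emph{Reducing $\cT$ to sets of terminals.} With a position $h$ we associate conditions that together imply that $\alpha$ extends $h$:
\begin{itemize}
\item if $h(P_{x,i})=\bot$, the inequality $\lambda_x\neq i$;
\item if $h(P_{x,i})$ is a claim, the equality $\lambda_x=i$, the equality $\lambda_y=i'$ for each block $P_{y,i'}$ it points to, and, if the player owns $x$, the value of the shift that makes $y$ the successor of $x$;
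\item if $h$ assigns $L_a$, the equality $L_a=h(L_a)$.
\end{itemize}
Call $h$ \emph{consistent} if its conditions on locations and shifts can hold simultaneously. Let $\ter(h)$ be the set of terminals that it assigns to blocks $L_a$. Say that a consistent $h$ \emph{fits} $\omega$ if its equalities on locations hold, each of its conditions on shifts holds or concerns a flagged step, and every $L_a$ to which it assigns a terminal has a flagged index. Put
\[
\cB_\omega=\{\ter(h):h\in\cT\text{ fits }\omega\}.
\]

Fix $X$, and apply Lemma~\ref{lem:relax} to the consistent $h\in\cT$ with $\ter(h)\subseteq X$. The coordinates are the locations, the shifts together with their flags, and the $L_a$ together with their flags. After we combine its conditions on the same coordinate, each $h$ has at most $3w$ conditions. We relax them as follows. A condition on a location that consists only of inequalities is dropped, and so is a condition $L_a=\bot$. A condition on a shift, or a condition $L_a=t$, is also regarded as true if the coordinate is flagged. Equalities on locations are not relaxed.

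A dropped condition fails with probability at most $w/N=\gamma k_0=\delta/2$. So the hypothesis of Lemma~\ref{lem:relax} holds for any collection that contains one. It also holds for the other collections, because the probability of a flag is $\delta$ times the probability of each condition that the flag relaxes. If $X$ includes a member of $\cB_\omega$, then $E^+$ occurs. Since $(1+3w\delta)^{3w}\leq e^{9/16}<2$, averaging over $X$ gives
\[
\Pr_{\omega,X}[X\text{ includes a member of }\cB_\omega]\leq1/8.
\]

The probability that some ladder has no flagged step is at most $Me^{-M}\leq1/4$. The expected number of flagged indices is $k\delta\gamma=16w$, so by Chebyshev's inequality there are fewer than $w$ of them with probability at most $1/4$. We can therefore fix $\omega$ so that every ladder has a flagged step, at least $w$ indices are flagged, and $\cB_\omega$ satisfies \eqref{eq:rare}. Let $\cH$ be a $4w$-strategy disjoint from $\cB_\omega$.

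\smallskip
\emph{The set $\cA$.} In each ladder choose one flagged step, and call it the \emph{switch}. Following successors from the top of the ladder, we arrive at one node at the top of the switch, which we call the \emph{switch node}. The ladder nodes above the switch that are not on this path are \emph{unusable}. All other nodes are usable. An edge is \emph{forced} if it leads from a node to a successor and is not part of a switch. Let $R(x)$ be the set of nodes reachable from $x$ along forced edges, including $x$.

We label the nodes by nodes of the original game. A copy of $u$, the inner nodes of its binary tree, and the nodes of its ladder above the switch all get the label $u$. A copy of a sink $(t,a)$ gets the label $t$. A ladder node below the switch gets the label of the bottom node to which it leads along forced edges. Along a forced edge, the label either stays the same or passes from a node of the opponent to one of its children.

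For a position $h$, let $A(h)$ consist of $x_0$ and all nodes $x$ such that some $P_{x,i}$ has a claim in $h$ or is pointed to by a claim in $h$. Let $R(h)=\bigcup_{x\in A(h)}R(x)$. Let $H(h)$ consist of $\ter(h)$ and the labels of the nodes in $A(h)$. Each assigned block contributes at most three elements to $H(h)$, and $x_0$ contributes one. Say that $h$ \emph{reserves} $a$ for $t$ if $h(L_a)=t$ or $R(h)$ contains a copy of the sink $(t,a)$. Let $\cA$ be the set of positions $h$ such that:
\begin{enumerate}
\item[(i)] claims are given only to blocks $P_{x,\lambda_x}$ with $x$ usable, they point only to blocks $P_{y,\lambda_y}$, and these $y$ are the successors of $x$ unless $x$ is a switch node;
\item[(ii)] no $x\in R(h)$ has $h(P_{x,\lambda_x})=\bot$;
\item[(iii)] every reserved index $a$ is flagged, is reserved for only one terminal, and does not have $h(L_a)=\bot$;
\item[(iv)] $H(h)\in\cH$.
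\end{enumerate}
These conditions pass to restrictions of $h$. The empty position satisfies them, by (S1) and because every path from $x_0$ to a sink crosses a switch. By (i), all nodes of $R(h)$ are usable.

By (i)--(iii), a member $h$ of $\cA$ violates no constraint. It is also consistent. Indeed, for $x\in A(h)$ all its conditions on $\lambda_x$ hold in $\omega$, by (i) and (ii), and on any other location it imposes at most $w<N$ inequalities. Its conditions on shifts hold in $\omega$ except at switches, and at a switch only one block can impose a condition. Together with (iii), this shows that $h$ fits $\omega$. As $\ter(h)\subseteq H(h)\in\cH$, we have $\ter(h)\notin\cB_\omega$, and so $h\notin\cT$. This proves (1).

\smallskip
\emph{Extending a position.} Let $h\in\cA$ assign fewer than $w$ blocks, so that $|H(h)|\leq3w-2$. Consider an unassigned block.

Suppose that it is $L_a$. If $a$ is reserved for $t$, give it the value $t$. This does not change $H(h)$, since a node that leads to a copy of $(t,a)$ along forced edges has the label $t$. If $a$ is not reserved, give it the value $\bot$. Likewise, give the value $\bot$ to a block $P_{x,i}$ with $i\neq\lambda_x$ or $x\notin R(h)$.

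There remains a block $P_{x,\lambda_x}$ with $x\in R(h)$. Let $u$ be the label of $x$. Follow forced edges from $A(h)$ to $x$, applying (S2) and discarding intermediate labels. This shows that $H(h)\cup\{u\}\in\cH$. If $x$ is not a switch node, let the block point to $P_{y,\lambda_y}$ for the successors $y$ of $x$. Then $R(h)$ does not change, and (iv) is preserved by (S2).

Finally, let $x$ be a switch node. If $u$ is not a terminal, use (S3) to choose a child $v$ of $u$ with $H(h)\cup\{u,v\}\in\cH$. If $u$ is a terminal, choose a flagged index $a$ that is not reserved and for which $L_a$ is unassigned, and put $v=(u,a)$. Such an index exists, because each assigned block rules out at most one index.

Shifts are bijections, so for each of the $w$ copies of $v$ exactly one child $y$ of $x$ leads to that copy along forced edges. The $w$ sets $R(y)$ are pairwise disjoint. Indeed, they descend the ladder along disjoint paths, and after that each stays within its own copy and the ladders of that copy. Hence one of them contains no node $x'$ with $h(P_{x',\lambda_{x'}})=\bot$. Let the block point to $P_{y,\lambda_y}$ for this $y$. The only index that can become reserved is $a$, in the terminal case. Conditions (i)--(iv) are preserved, and this proves (2).
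\end{proof}

We pass from positions to size by the standard random restriction for XOR substitutions (see \cite{Ben09}).

\begin{lem}\label{lem:lower}
Every random resolution refutation of the player's formula with static error at most $1/32$ has size at least $\frac12(4/3)^w$.
\end{lem}
\begin{proof}
Suppose that there is a smaller one. Let $\rho$ be a random restriction that, independently for each block, picks one of its two strings and gives it a uniformly random value. Fix a preimage of each value of each block under its surjection. For an assignment $h$ to some blocks, let $h^\rho$ be the assignment to their Boolean variables that agrees with $\rho$ and has the fixed preimages as XORs.

A clause that mentions at least $w$ blocks is left unsatisfied by $\rho$ with probability at most $(3/4)^w$. So with probability at least $1/2$ over $(B,\Pi)$ and $\rho$, every such clause of $\Pi$ is satisfied by $\rho$. Let $\alpha$ be the assignment of Lemma~\ref{lem:positions}, drawn independently. Then $\alpha^\rho$ falsifies $B$ with probability at most $1/32$. Hence we can fix $B$, $\Pi$ and $\rho$ so that $\rho$ satisfies all clauses of $\Pi$ that mention at least $w$ blocks, and $\Pr_\alpha[\alpha^\rho\text{ falsifies }B]\leq1/16$. Let $\cT$ be the set of positions $h$ such that $h^\rho$ falsifies a clause of $B$, and take $\cA$ from Lemma~\ref{lem:positions}.

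Walk backwards from the last line of $\Pi$. We maintain $h\in\cA$ such that $h$ assigns exactly the blocks mentioned in the current clause and $h^\rho$ falsifies that clause. Such a clause is not satisfied by $\rho$, so it mentions fewer than $w$ blocks. At a resolution step, extend $h$ to the block of the pivot, move to the falsified premise, and restrict $h$. At a weakening step, just restrict $h$. When we reach an initial clause, $h$ violates a constraint or belongs to $\cT$. This is a contradiction.
\end{proof}

We can now put the pieces together. Take $\Gamma_n$, $w=n/4$ and the values of $k_0$ from \eqref{eq:parameters}, and let $F_n$ and $G_n$ be Alice's and Bob's formulas. They have size $n^{O(j)}$ and width $O(j^2)$. Each list has length $8n^5k_0$, so the error in Lemma~\ref{lem:upper} is at most
\[
\frac{2^{12}\,n^{176j+28}}{n^{180j}}\leq n^{-j}.
\]
By Lemma~\ref{lem:hard}, Lemma~\ref{lem:lower} applies to both formulas, and Proposition~\ref{prop:amplify} extends its bound to every constant error below $1$. This establishes our main result.

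\begin{thm}\label{thm:main}
For every sufficiently large power of two $n$, there are CNF formulas $F_n$ and $G_n$ on disjoint variables, of size $n^{O(\log n)}$ and width $O(\log^2n)$, such that
\begin{enumerate}
\item $F_n\wedge G_n$ has a random resolution refutation of size $n^{O(\log n)}$ and static error at most $n^{-\log n}$;
\item for every constant $\varepsilon<1$, every random resolution refutation of $F_n$, or of $G_n$, with static error at most $\varepsilon$ has size $2^{\Omega(n)}$.
\end{enumerate}
\end{thm}

Both formulas are unsatisfiable, since substituting a satisfying assignment of one of them into the refutation in (1) would contradict (2) for the other. Writing $s=n^{C\log n}$ for a suitable constant $C$, we obtain the following.

\begin{cor}\label{cor:main}
For no $\varepsilon\in(0,1)$ does random resolution with static error $\varepsilon$ have the feasible disjunction property. Passing from a refutation of $F\wedge G$ of size at most $s$ to a refutation of $F$ or $G$ can require size $\exp\big(2^{\Omega(\sqrt{\log s})}\big)$, even when the given refutation has static error $s^{-\Omega(1)}$.
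\end{cor}

\section{Concluding remarks}

Random resolution has feasible disjunction under dynamic error because that system is polynomially bounded, and it does not have the property under static error. The minimax argument of \cite{Pap26} keeps its content for tree-like refutations. It preserves tree-likeness, and the two error measures define the same tree-like system \cite[Section 4]{Pap26}. By Theorem~\ref{thm:interpolation}, tree-like random resolution therefore has feasible disjunction without feasible interpolation, assuming only $\mathsf P\neq\mathsf{NP}$. It also has exponential lower bounds \cite{PT19}. This answers Pudl\'ak's question for a nontrivial system, though not for one whose proofs can be checked in polynomial time.

The error in Corollary~\ref{cor:main} is as small as possible up to the constant in the exponent. Indeed, by Proposition~\ref{prop:small}, static error $1/(4s^2)$ for $F\wedge G$ already gives a refutation of $F$ or $G$ of size $s$ and static error $1/2$. We do not know where between these exponents the change occurs.

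We also do not know the optimal overhead. Theorem~\ref{thm:main} separates quasi-polynomial from exponential size, and falls short of a separation between $s$ and $2^{s^{\Omega(1)}}$. The loss comes from the size of the game. Lemma~\ref{lem:cover} uses $\Theta(\log n)$ rounds, and the potential argument uses a plane with $n^{\Theta(1)}$ points in each round. It would be interesting either to find a game of polynomial size with the same properties, or to prove that feasible disjunction holds for static error with overhead $2^{s^{o(1)}}$.

\end{document}
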